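\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{clm}{Claim}[theorem]

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\probStab}{\textsc{Independent Stable Set}\xspace}

\begin{document}

\title{Short Proofs for Stable Sets with Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a graph $G$, a matroid $\cM$ on its vertices, and an integer $k$, the \probStab problem asks for $k$ pairwise nonadjacent vertices that are independent in $\cM$. We give short, self-contained proofs of two theorems of Fomin, Golovach, Korhonen, and Saurabh about this problem.
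\begin{itemize}
\item Their main theorem says that $f(k)\cdot n^{o(k)}$ independence queries do not suffice, even on bipartite, chordal, claw-free, or AT-free graphs. We keep their gadgets, but treat all four classes with one family of matroids and one argument, in which a parity observation replaces the case analysis.
\item Their kernels for graphs of bounded degree and bounded degeneracy both follow from a single deletion rule for biclique-free graphs. On $d$-degenerate graphs, the rule leaves at most $dk^{2d+2}$ vertices, and the running time drops from $n^{\Oh(d)}$ to a polynomial that does not depend on $d$.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}
A \emph{framework} $(G,\cM)$ consists of a graph $G$ and a matroid $\cM$ with ground set $V(G)$. We call a set of vertices \emph{stable} if it spans no edge of $G$, and reserve the word \emph{independent} for $\cM$. Fomin, Golovach, Korhonen, and Saurabh~\cite{FGKS} introduced the following problem.

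\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\probStab\\[3pt]
\begin{tabular}{@{}ll@{}}
\emph{Input:} & A framework $(G,\cM)$ and a nonnegative integer $k$.\\
\emph{Task:} & Determine if some set of at least $k$ vertices is stable and independent.
\end{tabular}
\end{minipage}}
\end{center}

With a uniform matroid this is the usual stable set problem, and with a partition matroid it is the search for a rainbow stable set. Further special cases are discussed in~\cite{FGKS}. The usual problem is solvable in polynomial time on bipartite, chordal, claw-free, and AT-free graphs. In contrast, the main theorem of Fomin et al.~\cite[Theorem~1]{FGKS} states that, when $\cM$ is given by an independence oracle, $f(k)\cdot n^{o(k)}$ queries are not enough on any of these classes. Banik et al.~\cite{Banik} later adapted the proof to cuts with matroid constraints.

Lower bounds of this kind go back to the work of Jensen and Korte~\cite{JK} and Lov\'asz~\cite{Lovasz} on matroid parity; see~\cite[Section~3]{Soto} for an account. There the ground set is split into pairs, the unions of $p$ pairs are declared dependent, and an adversary is free to make any one of them independent. The same scheme has been used for packing common bases~\cite{BS} and for bases with prescribed weights or labels~\cite{DKS,HIMOS}.

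On sparse graphs the problem is tractable. Fomin et al.~\cite[Theorems~3 and~4]{FGKS} gave a kernel with $\Delta k^2$ vertices for maximum degree $\Delta$, and used it to obtain, in time $n^{\Oh(d)}$, a kernel with $dk^{2d+3}$ vertices for degeneracy $d$. Huang, Kakimura, Kobayashi, and Terao~\cite{HKKT} recently found kernels for related intersection problems with one oracle matroid.

Our aim is to prove the lower bound, and then the kernels, as simply as we can.

\begin{itemize}
\item In Section~\ref{sec:lower} we prove the lower bound for all four classes (Theorem~\ref{thm:lower}). The proof in~\cite{FGKS} first handles claw-free and AT-free graphs, checking the exchange axiom by cases on how a set meets the gadgets. It then builds a second matroid and sketches the argument again for bipartite and chordal graphs.

We observe that these matroids are of the Jensen--Korte--Lov\'asz type. The exchange axiom thus holds for a reason unrelated to the graph: there is at most one way to turn a set into a union of pairs by adding one element. Moreover, one ground set, one family of matroids, and one adjacency rule serve all the classes, so the argument is made only once. Finally, the instances in~\cite{FGKS} are all yes-instances, and what is counted there is the number of queries needed to locate the solution. Starting from a no-instance gives the bound for the decision problem directly.

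The hard instances are not new. The graphs are those of~\cite{FGKS}, one of them padded with isolated vertices, the yes-instances use their second matroid, and the adversary is the classical one. Our contribution is the shorter, uniform proof.

\item In Section~\ref{sec:sparse} we obtain both kernels from one statement about biclique-free graphs (Theorem~\ref{thm:kernel}). The degeneracy kernel of~\cite{FGKS} uses an elimination ordering, $d$ rounds of reductions over all vertex sets of size at most $d$, a recurrence for the resulting degrees, and the bounded-degree kernel. None of these is needed here. We retain their exchange argument with greedily chosen independent sets, and apply it inside a single common neighborhood. Descending through common neighborhoods is a familiar device on biclique-free graphs; see Philip, Raman, and Sikdar~\cite{PRS} and Koana et al.~\cite{KKNS}.
\end{itemize}

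\section{Preliminaries}\label{sec:prelim}
We write $[p]=\{1,\ldots,p\}$ and abbreviate $X\cup\{v\}$ to $X+v$.

\paragraph{Graphs.} Graphs are finite and simple, $n$ is the number of vertices, and $N(v)$ is the set of neighbors of $v$. A graph is \emph{chordal} if its only induced cycles are triangles, and \emph{claw-free} if it has no induced $K_{1,3}$. It is \emph{AT-free} if it has no \emph{asteroidal triple}, meaning three pairwise nonadjacent vertices, any two of which are connected by a path containing no neighbor of the third. It is \emph{$d$-degenerate} if each nonempty subgraph has a vertex of degree at most $d$.

\paragraph{Matroids.} A \emph{matroid} $\cM=(V,\cI)$ consists of a finite set $V$ and a nonempty family $\cI$ of \emph{independent} subsets that is closed under taking subsets and satisfies the \emph{exchange axiom}: if $X,Y\in\cI$ and $|X|<|Y|$, then $X+y\in\cI$ for some $y\in Y\setminus X$.

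We need only the following textbook facts~\cite{Oxley}. Given matroids on disjoint ground sets, the sets that meet each ground set in an independent set form a matroid, the \emph{direct sum}. The independent subsets of a set $U$ form a matroid $\cM|U$, and the independent sets of size at most $k$ form a matroid, the \emph{$k$-truncation}. The \emph{closure} $\cl(Y)$ of an independent set $Y$ consists of $Y$ and all $v$ with $Y+v\notin\cI$. If $B,Y\in\cI$ and $B\subseteq\cl(Y)$, then $\cl(B)\subseteq\cl(Y)$.

\paragraph{Oracles and kernels.} An algorithm receives $G$ and $k$, and learns about $\cM$ only through \emph{queries} ``is $X$ independent?'', each taking unit time. A \emph{solution} is a stable independent set of size exactly $k$; clearly, the yes-instances are those that have a solution. A \emph{kernel} is a polynomial-time reduction to an equivalent instance whose size is bounded in terms of the parameter. As in~\cite{FGKS}, the oracle does not count toward the size.

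\section{Unconditional lower bound}\label{sec:lower}
We construct instances whose answer is the disjunction of $q^p$ bits, while each query reveals at most one of the bits.

\begin{theorem}\label{thm:lower}
Let $\cG$ be the class of bipartite graphs, of chordal graphs, or of graphs that are both claw-free and AT-free. For all integers $p,q\geq 1$, every algorithm for \probStab on $\cG$ makes at least $q^p$ queries on some instance with $k=3p$ and $n=3pq$. In particular, $f(k)\cdot n^{o(k)}$ queries do not suffice on $\cG$, whatever the function $f$.
\end{theorem}

\begin{proof}
Take vertices $a_{i,j},b_{i,j},c_{i,j}$ for $i\in[p]$ and $j\in[q]$. We call the letter the \emph{type} of a vertex, $i$ its \emph{row}, and $j$ its \emph{label}. Let $C_i=\{c_{i,1},\ldots,c_{i,q}\}$, and let $R$ be the union of the \emph{pairs} $\{a_{i,j},b_{i,j}\}$. A \emph{selection} is a union of $p$ pairs, one from each row. There are $q^p$ selections.

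Two vertices are adjacent in $G$ if they have the same row and different labels, and their types are listed together in the line for $\cG$ below.
\begin{center}
\begin{tabular}{lll}
\hline
 & Class & Types\\
\hline
(i) & bipartite & $ac,\ bc$\\
(ii) & chordal & $ac,\ bc,\ cc$\\
(iii) & claw-free and AT-free & $aa,\ ab,\ bb$\\
\hline
\end{tabular}
\end{center}
Then $G\in\cG$. In (i), every edge has exactly one end in $R$. In (ii), each row consists of a clique and a stable set, so $G$ is chordal. In (iii), no component has three pairwise nonadjacent vertices, which excludes both claws and asteroidal triples.

Given a family $\cF$ of selections, call a set $X$ independent in $\cM_\cF$ if
\begin{equation}\label{eq:matroid}
|X\cap C_i|\leq 1\ \text{ for all } i\in[p],\qquad |X\cap R|\leq 2p,\qquad\text{and}\qquad X\cap R\notin\cF.
\end{equation}

\begin{clm}\label{cl:matroid}
$\cM_\cF$ is a matroid.
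\end{clm}

\begin{proof}[Proof of Claim~\ref{cl:matroid}]
As $\cM_\cF$ is the direct sum of its restriction to $R$ and rank-one matroids on the sets $C_i$, we need only consider subsets of $R$. All those of size less than $2p$ are independent, which gives closure under subsets. Let $X,Y\subseteq R$ be independent with $|X|<|Y|$. If $X\subseteq Y$, any $y\in Y\setminus X$ extends $X$. Otherwise $|Y\setminus X|\geq 2$, while $X+y$ is a union of pairs for at most one $y\notin X$. Any other $y\in Y\setminus X$ extends $X$.
\end{proof}

\begin{clm}\label{cl:answer}
$(G,\cM_\cF,3p)$ is a yes-instance if and only if some selection is missing from $\cF$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{cl:answer}]
Given a selection outside $\cF$, add $c_{i,j}$ to each of its pairs $\{a_{i,j},b_{i,j}\}$. The resulting set of $3p$ vertices is independent, and it is stable because it uses one label per row.

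Conversely, let $S$ be a solution. By \eqref{eq:matroid}, it has one vertex in each $C_i$ and $2p$ vertices in $R$. Two vertices of $S\cap R$ in the same row $i$ have the same label: otherwise they would be adjacent in (iii), and one of them would be adjacent to the vertex of $S\cap C_i$ in (i) and (ii). Having size $2p$, the set $S\cap R$ is therefore a selection, and it is not in $\cF$.
\end{proof}

Run the algorithm with $\cF$ equal to the family of all selections. This is a no-instance. Removing any one selection $W$ from $\cF$ makes it a yes-instance, but changes the reply to a query $X$ only if $X\cap R=W$. Hence the run contains such a query for every $W$, and so it has at least $q^p$ queries.

Finally, if $g(k)=o(k)$, fix $p$ with $g(3p)<p$. Then $f(3p)\cdot(3pq)^{g(3p)}<q^p$ for all large $q$.
\end{proof}

We add two remarks. First, in (iii) the vertices of type $c$ are isolated. Omitting them gives $q^p$ queries with $k=2p$ and $n=2pq$, so the exponent $k/2$ obtained in~\cite{FGKS} for this case is also recovered. Second, the graph has to depend on the class. A graph that is both bipartite and chordal is a forest, and there $f(k)+n^{\Oh(1)}$ queries suffice by the kernel of the next section.

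\section{\probStab on biclique-free frameworks}\label{sec:sparse}
For the kernel, we find a large set $S$ such that every vertex is adjacent either to all of $S$ or to a small fraction of it. Some vertex of $S$ can then be exchanged out of any solution.

\begin{theorem}\label{thm:kernel}
Let $s,t,k\geq 1$ be integers, and let $(G,\cM)$ be a framework in which any $s$ distinct vertices have at most $t$ common neighbors. In time polynomial in $n$, independently of $s$ and $t$, one can find a set $U$ of at most $tk^{2s}$ vertices such that the instances $(G,\cM,k)$ and $(G[U],\cM|U,k)$ are equivalent.
\end{theorem}

\begin{proof}
Replace $\cM$ by its $k$-truncation and delete every vertex $v$ with $\{v\}$ dependent. This does not change the solutions. The hypothesis on $G$ survives vertex deletions, so it is enough to find in polynomial time, whenever $n>tk^{2s}$, one vertex $u$ whose deletion preserves the answer.

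Start with $X=\emptyset$ and $S=V(G)$. While some vertex $v\notin X$ has more than $|S|/k^2$ neighbors in $S$, add $v$ to $X$ and replace $S$ by $S\cap N(v)$. Throughout, $S$ is the set of common neighbors of $X$, and
\[
|S|\geq n/k^{2|X|}>tk^{2(s-|X|)}.
\]
By the hypothesis, $|X|$ never reaches $s$. The process therefore ends with $|S|>k^2$.

Now partition $S$ greedily into nonempty sets $B_1,\ldots,B_m$, where $B_i$ is a maximal independent subset of $S\setminus(B_1\cup\dots\cup B_{i-1})$, and take any $u\in B_m$. Since $|B_i|\leq k$, we have $m\geq |S|/k$.

Suppose that $Y+u$ is a solution, with $|Y|=k-1$. As $u$ is adjacent to all of $X$, the set $Y$ avoids $X$. So the number of vertices of $S$ with a neighbor in $Y$ is at most
\[
(k-1)\frac{|S|}{k^2}=\frac{|S|}{k}-\frac{|S|}{k^2}<m-1,
\]
and some $B_i$ with $i<m$ contains none of them. The maximality of $B_i$ gives $u\in\cl(B_i)$, whereas $u\notin\cl(Y)$. Hence there is $w\in B_i\setminus\cl(Y)$, and $Y+w$ is a solution that avoids $u$.
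\end{proof}

Edgeless graphs need no kernel, since one maximal independent set decides the instance. In the remaining cases we get the following.

\begin{corollary}\label{cor:kernel}
For $\Delta,d\geq 1$, \probStab has a kernel with at most $\Delta k^2$ vertices on graphs of maximum degree at most $\Delta$, and a kernel with at most $dk^{2d+2}$ vertices on $d$-degenerate graphs. Both run in time polynomial in $n$, independently of $\Delta$ and $d$.
\end{corollary}

\begin{proof}
For $k=0$, output the empty framework. Otherwise apply Theorem~\ref{thm:kernel} with $(s,t)=(1,\Delta)$ or $(s,t)=(d+1,d)$, respectively. The second choice is valid because $K_{d+1,d+1}$ has minimum degree $d+1$, and so is not a subgraph of a $d$-degenerate graph.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
On all four graph classes, the oracle hardness of \probStab is that of matroid parity: the graph is only there to make a solution respect the pairs. We have not tried to optimize the exponents. For fixed $k$ divisible by three, Theorem~\ref{thm:lower} gives $\Omega(n^{k/3})$ queries on bipartite and chordal graphs, while exhaustive search uses $\binom{n}{k}$. What is the right exponent for each class? We also do not know whether the exponent $2d+2$ in Corollary~\ref{cor:kernel} can be lowered to $d+\Oh(1)$.

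\end{document}
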